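\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algpseudocode}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\F}{{}_0F_0}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eig}{\operatorname{eig}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\sep}{\operatorname{sep}}

\title{The Beta-Wishart Ensemble with Two-Sided Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The broken-arrow model of Dubbs, Edelman, Koev and Venkataramana samples the $\beta$-Wishart ensemble when one side of the data matrix is correlated. We allow covariance on both sides. We give a model for the resulting $m\times n$ ensemble and prove that its eigenvalue density involves a hypergeometric function of three matrix arguments, in three regimes: when $n\le3$; when $\beta\ge1$ and one covariance is a rank-two perturbation of a scalar matrix, the other being arbitrary; and when the eigenvalues of the column covariance are separated by at least the condition number of the row covariance. The first and third regimes include every $\beta>0$.

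The proof establishes the corresponding cases of the conjecture that Jack polynomials satisfy a positive product formula. The same cases follow for the Bessel functions of type $A$. In particular, the root system $A_2$ has a positive product formula at every positive multiplicity. The conjecture for arbitrary spectra is not settled here.
\end{abstract}

\section{Introduction}

Let $G$ be an $m\times n$ matrix of independent standard normals, $m\ge n$, and let $A$ and $D$ be positive definite of sizes $m$ and $n$. The data matrix $X=A^{1/2}GD^{1/2}$ has row covariance $A$ and column covariance $D$, and $X^tX$ is a doubly correlated Wishart matrix \cite{WWG}. The law of its spectrum depends only on the eigenvalues of $A$ and $D$. We therefore take both to be diagonal, and we identify diagonal matrices with vectors throughout. Real, complex and quaternion entries correspond to $\beta=1,2,4$. We write $\theta=\beta/2$.

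For $A=I$, Dubbs, Edelman, Koev and Venkataramana \cite{DEKV} constructed a recursive broken-arrow model $W^{(\beta)}(D,m,n)$ for every $\beta>0$ and found its eigenvalue density; see also Forrester \cite{For}. The recursion appends one column at a time. It relies on the rotation invariance of the new column, which a row covariance destroys. Sun \cite{Sun} studied a different two-sided ensemble, with variances $(\pi_i+\hat\pi_j)^{-1}$ and with matrix models at $\beta=1,2$. We know of no earlier model for the variances $A_iD_j$ at general $\beta$.

A \emph{$\beta$-unit vector} is a vector of independent $\chi_\beta$'s divided by its length. A vector \emph{has $k$ spikes} if all but at most $k$ of its entries are equal. For a positive vector $a$, put
\[
\cond(a)=\frac{\max_i a_i}{\min_i a_i},\qquad \sep(a)=\min_{i\ne j}\max\Big(\frac{a_i}{a_j},\frac{a_j}{a_i}\Big).
\]
Our main result, Theorem 4, is summarized in the following box.

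\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\begin{center}\underline{Two-Sided Beta-Wishart Model, $W^{(\beta)}(A,D)$}\end{center}
Assume one of the following.
\begin{itemize}\itemsep0pt
\item[(a)] $n\le3$ and $\beta>0$.
\item[(b)] $A$ or $D$ has two spikes and $\beta\ge1$, or has one spike and $\beta>0$.
\item[(c)] $\cond(A)\le\sep(D)$ and $\beta>0$.
\end{itemize}
1. Compress $A$ to the complement of a $\beta$-unit vector and diagonalize, $m-n$ times in succession. Call the result $a\in\R^n$.\\
2. Draw the $\beta$-product $c\sim a\boxtimes D$ defined below.\\
3. Output the eigenvalues of the broken-arrow model $W^{(\beta)}(c,m,n)$.\\[4pt]
The output $\lambda_1>\dots>\lambda_n>0$ has density
\begin{equation}\label{density}
\frac{\det(A)^{-n\theta}\det(D)^{-m\theta}}{\mathcal K_{m,n}}\prod_{i=1}^n\lambda_i^{(m-n+1)\theta-1}\prod_{i<j}(\lambda_i-\lambda_j)^\beta\;\F\big(-\tfrac12\lambda,A^{-1},D^{-1}\big).
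\end{equation}
\end{minipage}}
\medskip

The constant and the function $\F$ are defined in Section 7. At $A=I$ this is the density of \cite{DEKV}.

The difficulty lies in Step 2. Let $C_\kappa$ be the Jack polynomial with parameter $2/\beta$. For $x\in\R^p$ and $l(\kappa)\le p$, put $\Ch_\kappa(x)=C_\kappa(x)/C_\kappa(1^p)$.

\begin{definition}
Let $a,b\in(0,\infty)^n$. A random vector $c\in[0,\infty)^n$, considered up to the order of its entries, is a \emph{$\beta$-product} of $a$ and $b$, written $c\sim a\boxtimes b$, if
\begin{equation}\label{product}
\E\,\Ch_\kappa(c)=\Ch_\kappa(a)\,\Ch_\kappa(b)\qquad\text{whenever }l(\kappa)\le n.
\end{equation}
\end{definition}

For $\beta=1,2,4$ one takes the eigenvalues of $aUbU^*$ with $U$ Haar distributed. That a $\beta$-product always exists is the Heckman--Opdam case of Conjecture 2.1 in Gorin and Marcus \cite{GM}. It would follow from Stanley's conjecture on products of Jack polynomials \cite{Stanley}, and its additive version is the type $A$ case of the conjecture discussed by R\"osler \cite{Ros03}. Theorems 1, 2 and 3 give:

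\medskip
\noindent\textbf{Product formula.} \emph{The $\beta$-product $a\boxtimes b$ exists if $b$ has two spikes and $\beta\ge1$, if $n=3$ and $\beta>0$, or if $\cond(b)\le\sep(a)$ and $\beta>0$.}
\medskip

The first case is realized by two diagonal-plus-rank-one eigenvalue problems, the second by an explicit density, and the third by a Markov jump process. The third covers an open set of pairs $(a,b)$ for every $n$ and every $\beta$.

\medskip
\noindent\textbf{Remark.} Apart from the values of $\beta$ that come from symmetric cones, the formula was known for $n=2$ (see \cite{Amri}) and for one spike, where it is the Baxter operator of Kuznetsov, Mangazeev and Sklyanin \cite{KMS}. Bakry and Zribi \cite{BZ} proved a hypergroup property for $A_2$ on the torus. We regard the range $\beta\ge1$ of the three-variable case as a noncompact counterpart of their result, and our contribution there is the range $\beta<1$. To our knowledge, the two-spike case in arbitrary dimension and the separated case are also new.

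Several ingredients are borrowed. We were guided by Edelman's method of ghosts \cite{Edelman}. Adding vectors in a non-integer dimension goes back to Kingman \cite{Kingman}, and continuing a product formula in a dimension parameter was used by R\"osler \cite{Ros10} in type $BC$. The measures on $3\times3$ matrices in Section 5 are those of Dunkl \cite{Dunkl} and Dunkl and \.Zyczkowski \cite{DZ}. Positive Laplace representations of the Dunkl and Opdam--Cherednik kernels, a related but different question, are due to R\"osler \cite{Ros99} and to McSwiggen and Sahi \cite{MS}.

\section{Real, Complex, Quaternion, and Ghost Products}

Suppose $\beta=1,2,4$ and $b=(b_1,b_2,1,\dots,1)$. Multiplying by a random matrix with spectrum $b$ means stretching along a random unit vector and then along a second one orthogonal to it. Diagonal phases make the first vector real. After we diagonalize the result of the first stretch, the second vector matters only through the moduli of its entries. These are the normalized row lengths of an $n\times\beta$ real Gaussian matrix subject to one linear constraint.

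Such a matrix can be built one row at a time by plane rotations. Each rotation needs only the length of the current vector and the components of a fresh Gaussian along and across it. The second component is a $\chi_{\beta-1}$, which makes sense for every real $\beta\ge1$, with $\chi_0=0$. This gives the following algorithm, in which all draws are independent.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\begin{center}\underline{Two-Spike Product Pseudocode}\end{center}
\begin{algorithmic}
\State \textbf{Function} $r:=\mathrm{Perp}(w,\beta)$, for a unit vector $w\in\R^n$
\State Choose angles with $|w_j|=\sin\phi_1\cdots\sin\phi_{j-1}\cos\phi_j$ for $j<n$ and $|w_n|=\sin\phi_1\cdots\sin\phi_{n-1}$
\State $s_1:=0$
\For{$j=1,\dots,n-1$}
\State Draw $N_j\sim N(0,1)$ and $L_j\sim\chi_{\beta-1}$
\State $y_j:=(s_j\cos\phi_j+N_j\sin\phi_j)^2+L_j^2\sin^2\phi_j$
\State $s_{j+1}:=\big[(s_j\sin\phi_j-N_j\cos\phi_j)^2+L_j^2\cos^2\phi_j\big]^{1/2}$
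\EndFor
\State $y_n:=s_n^2$, and $r_j:=(y_j/\sum_iy_i)^{1/2}$ for all $j$
\Statex
\State \textbf{Function} $c:=\mathrm{TwoSpike}(a,b_1,b_2,\beta)$
\State Draw a $\beta$-unit vector $q$, and set $B_1:=I+(b_1-1)qq^t$
\State Diagonalize $W:=B_1^{1/2}aB_1^{1/2}=U\diag(d)U^t$ with $U$ orthogonal
\State $r:=\mathrm{Perp}(U^tq,\beta)$, and $B_2:=I+(b_2-1)rr^t$
\State $c:=\eig\big(B_2^{1/2}\diag(d)B_2^{1/2}\big)$
\end{algorithmic}
\end{minipage}}
\medskip

\begin{thm}
Let $n\ge2$, $\beta\ge1$, $a\in(0,\infty)^n$ and $b_1,b_2>0$. The output of $\mathrm{TwoSpike}$ is a $\beta$-product of $a$ and $(b_1,b_2,1,\dots,1)$.
\end{thm}

The proof is in Section 4. We treat every positive integer $\beta$ first. No division algebra is needed for this, because two ghost vectors never have to be multiplied by a third.

\section{Lemmas on Orthogonal Ghost Vectors}

We write $\|\cdot\|$ for the Frobenius norm and $(x)_k=x(x+1)\cdots(x+k-1)$.

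\begin{lem}
Let $r=\mathrm{Perp}(w,\beta)$ and $K=I-ww^t$. If $\beta$ is an integer, then $r$ has the law of the row lengths of $KG/\|KG\|$, where $G$ is an $n\times\beta$ standard Gaussian matrix. For every real $\beta\ge1$ and all diagonal matrices $F_1,\dots,F_k$,
\begin{equation}\label{wick}
\E\prod_{l=1}^k r^tF_lr=\frac1{((n-1)\theta)_k}\sum_{\sigma\in S_k}\ \prod_{\text{cycles }(l_1\cdots l_p)\text{ of }\sigma}\theta\,\tr(KF_{l_1}\cdots KF_{l_p}).
\end{equation}
\end{lem}

\begin{proof}
Changing the signs of the $w_j$ affects neither claim, so assume $w\ge0$. Let $\beta$ be an integer and let $h_1,\dots,h_{n-1}$ be standard Gaussians in $\R^\beta$. Define
\[
g_j=v_j\cos\phi_j+h_j\sin\phi_j,\qquad v_{j+1}=v_j\sin\phi_j-h_j\cos\phi_j,\qquad g_n=v_n.
\]
The map $(v_1,h_1,\dots,h_{n-1})\mapsto(g_1,\dots,g_n)$ is given by an orthogonal $n\times n$ matrix whose first column is $w$. So for $v_1=0$, the $g_j$ are distributed as the rows of $KG$. Resolving $h_j$ along and across $v_j$ shows that $(|g_j|^2)_j$ has the law of $y$. This proves the first claim. By Wick's formula, $\E\prod_l\sum_j(F_l)_{jj}y_j$ is then $2^k$ times the sum in \eqref{wick}.

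For real $\beta\ge1$, the conditional expectation given $s_j$ of a polynomial in $y_j$ and $s_{j+1}^2$ is a polynomial in $s_j^2$ and $\beta$. By backward induction, every moment of $y$ is a polynomial in $\beta$. The Wick identity therefore holds for all $\beta\ge1$. Finally, $y$ is homogeneous of degree two in $(N,L)$, and $\sum y_j=\sum(N_j^2+L_j^2)$. This sum is a $\chi^2_{(n-1)\beta}$ independent of the direction of $(N,L)$, hence of $r$. Dividing by its $k$-th moment gives \eqref{wick}.
\end{proof}

For the rest of this section, $\beta$ is a positive integer. Let $V=\R\times\R^\beta\times\R$. We think of $T=(T_1,T_0,T_2)\in V$ as a $2\times2$ Hermitian matrix with off-diagonal entry $T_0$; this is the spin factor of \cite{FK}. Put $I_V=(1,0,1)$ and
\[
\tr T=T_1+T_2,\qquad\det T=T_1T_2-|T_0|^2,\qquad\langle T,M\rangle=T_1M_1+2T_0\cdot M_0+T_2M_2.
\]
The group $O(\beta+1)$ acts on $V$ by fixing $\tr T$ and rotating $(\frac12(T_1-T_2),T_0)$. It preserves $I_V$, $\det$ and $\langle\cdot,\cdot\rangle$. Every $T$ can be rotated into the form $(t_1,0,t_2)$, and also into $(t_2,0,t_1)$.

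Let $q$ be a $\beta$-unit vector and $G$ an independent $n\times\beta$ standard Gaussian matrix. Write
\begin{equation}\label{GS}
G=q\gamma^t+\sigma Y,\qquad Y^tq=0,\quad\|Y\|=1,\quad\sigma>0.
\end{equation}
Then $\gamma\sim N(0,I_\beta)$, $\sigma\sim\chi_{(n-1)\beta}$ and the pair $(q,Y)$ are independent. With $Y_j$ the $j$-th row of $Y$, define
\[
R_j=(q_j^2,\ q_jY_j,\ |Y_j|^2)\in V.
\]
Thus $\det R_j=0$ and $\sum_jR_j=I_V$.

\begin{lem}
The law of $(R_1,\dots,R_n)$ is invariant under the simultaneous action of $O(\beta+1)$.
\end{lem}

\begin{proof}
Write $q=x/\rho$, where the $x_j$ are independent $\chi_\beta$'s and $\rho=|x|$. The vectors $R_j'=(x_j^2,x_jG_j,|G_j|^2)$ are independent. Integrating over $G_j$ and then over $x_j$ gives, for small $S\in V$,
\[
\E\,e^{-\langle S,R_j'\rangle/2}=(1+S_2)^{-\theta}\Big(1+S_1-\frac{|S_0|^2}{1+S_2}\Big)^{-\theta}=\det(I_V+S)^{-\theta}.
\]
So the law of $(R_j')$ is invariant. It remains invariant after conditioning on the event that $\sum_jR_j'=(\rho^2,\rho\gamma,|\gamma|^2+\sigma^2)$ lies within $\epsilon$ of $I_V$. This event has positive probability and is independent of $(q,Y)$. As $\epsilon\to0$ it forces $(\rho,\gamma,\sigma)\to(1,0,1)$, and hence $R_j'-R_j\to0$.
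\end{proof}

Fix $a\in(0,\infty)^n$. For $T\in V$, define
\[
\mathcal P_T(z)=\det(z-a)\big[1-\langle T,M\rangle+\det T\det M\big],\qquad M=\sum_j\frac{a_j}{z-a_j}R_j.
\]
Since $\det R_j=0$, this is a monic polynomial in $z$. Writing $a_J=\prod_{j\in J}a_j$ and $R_J=\sum_{j\in J}R_j$, we have
\begin{equation}\label{expand}
\mathcal P_T(z)=\sum_{J\subseteq\{1,\dots,n\}}(-1)^{|J|}z^{n-|J|}a_J\big[1+\langle T,R_J\rangle+\det T\det R_J\big].
\end{equation}

\begin{lem}
Let $t_1,t_2>-1$, $B=I+t_1qq^t$ and $B^{1/2}aB^{1/2}=U\diag(d)U^t$. Let $\eta\in\R^\beta$ with $\xi=|\eta|^2\le1$, and let $r$ be the vector of row lengths of $U^tY'$, where $Y'=q\eta^t+\sqrt{1-\xi}\,Y$. Then the characteristic polynomial of $\diag(d)(I+t_2rr^t)$ is $\mathcal P_T$, with
\[
T=\Big(t_1+t_2(1+t_1)\xi,\ \ t_2\sqrt{(1+t_1)(1-\xi)}\,\eta,\ \ t_2(1-\xi)\Big).
\]
In particular, $\tr T=t_1+t_2+\xi t_1t_2$ and $\det T=(1-\xi)t_1t_2$.
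\end{lem}

\begin{proof}
Put $W=B^{1/2}aB^{1/2}$ and $Z=a(z-a)^{-1}$, so that $M=(q^tZq,\,Y^tZq,\,\tr Y^tZY)$. The characteristic polynomial is
\[
\det(z-W)\big[1-t_2\tr\big(Y'^tW(z-W)^{-1}Y'\big)\big].
\]
We have $\det(z-W)=\det(z-a)(1-t_1M_1)$ and
\[
W(z-W)^{-1}=B^{1/2}(Z^{-1}-t_1qq^t)^{-1}B^{1/2}=B^{1/2}\Big(Z+\frac{t_1Zqq^tZ}{1-t_1M_1}\Big)B^{1/2}.
\]
With $H=B^{1/2}Y'=\sqrt{1+t_1}\,q\eta^t+\sqrt{1-\xi}\,Y$, the polynomial divided by $\det(z-a)$ becomes
\[
1-\big[t_1M_1+t_2\tr H^tZH\big]+t_1t_2\big[M_1\tr H^tZH-|H^tZq|^2\big].
\]
On substituting for $H$, the first bracket is $\langle T,M\rangle$ and the second is $(1-\xi)\det M$.
\end{proof}

\section{Jack Polynomials and the Two-Spike Product}

Put $(x)_\kappa=\prod_i(x-(i-1)\theta)_{\kappa_i}$. We use the following standard facts \cite{Stanley}, \cite[VI.10]{Mac}.

\begin{itemize}
\item[(J1)] The $C_\kappa$ with $l(\kappa)\le p$ form a basis of the symmetric polynomials in $p$ variables, and $\sum_{|\kappa|=k}C_\kappa(x)=(\tr x)^k$. Their coefficients are nonnegative and are rational in $\theta$, without poles for $\theta>0$. Appending zeros to $x$ does not change $C_\kappa(x)$, which vanishes if $x$ has fewer than $l(\kappa)$ nonzero entries. Also $C_\kappa(1^p)=\gamma_\kappa(p\theta)_\kappa$, where $\gamma_\kappa>0$ does not depend on $p$.
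\item[(J2)] In $p$ variables, $\Ch_{(N^p)}(x)=\det(x)^N$. If $N\ge\kappa_1$ and $\kappa^*=(N-\kappa_p,\dots,N-\kappa_1)$, then $\Ch_\kappa(x^{-1})=\det(x)^{-N}\Ch_{\kappa^*}(x)$.
\item[(J3)] If all $|x_iy_j|<1$, then $\sum_\kappa C_\kappa(x)C_\kappa(y)/(|\kappa|!\,\gamma_\kappa)=\prod_{i,j}(1-x_iy_j)^{-\theta}$.
\end{itemize}
We also use the projection formula \cite[Corollary 1]{DEKV}, which is equivalent to a formula of Okounkov and Olshanski \cite{OO}.
\begin{itemize}
\item[(J4)] Let $x\in\R^p$, let $q$ be a $\beta$-unit vector, and let $x'\in\R^{p-1}$ be the spectrum of the compression of $\diag(x)$ to $q^\perp$. Then $\E\,\Ch_\kappa(x')=\Ch_\kappa(x)$ for $l(\kappa)<p$.
\end{itemize}

\begin{lem}
Let $c\sim a\boxtimes b$. Then $\det c=\det a\det b$ and $\min a\min b\le c_i\le\max a\max b$ almost surely, and $c^{-1}\sim a^{-1}\boxtimes b^{-1}$. The set of pairs $(a,b)$ that have a $\beta$-product is closed in $(0,\infty)^{2n}$. On this set, the law of $c$ is unique and depends continuously on $(a,b)$.
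\end{lem}

\begin{proof}
Taking $\kappa=(1^n)$ and $\kappa=(2^n)$ in \eqref{product} shows that $\det c$ has mean $\det a\det b$ and variance zero. The claim about $c^{-1}$ then follows from (J2). By (J1), the coefficient of $x_1^k$ in $\Ch_{(k)}$ is $(\theta)_k/(n\theta)_k$, so
\[
\E(\max c)^k\le\frac{(n\theta)_k}{(\theta)_k}(\max a\max b)^k.
\]
Taking $k$-th roots gives the upper bound, and inversion gives the lower bound. The remaining claims hold because uniformly bounded laws are determined by their moments and converge when their moments do.
\end{proof}

The product is symmetric in $a$ and $b$, and scaling either factor scales $c$. So a vector with spikes may be normalized to have repeated entry $1$. The next lemma is known \cite{KMS}; we include a short derivation from (J4).

\begin{lem}
Let $\beta>0$ and $\tau>0$, and let $q$ be a $\beta$-unit vector. The spectrum of $(I+(\tau-1)qq^t)\,a$ is a $\beta$-product of $a$ and $(\tau,1,\dots,1)$.
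\end{lem}

\begin{proof}
Let $\varphi(\tau,a)$ be the expectation of $\Ch_\kappa$ at this spectrum. It is a polynomial in $\tau$, and $\varphi(\tau,1^n)=\Ch_\kappa(\tau,1,\dots,1)$.

Apply (J4) to $(a,0^k)\in\R^{n+k}$. The first $n$ entries of a $\beta$-unit vector in $\R^{n+k}$ have the form $\sqrt{1-\tau}\,q$, with $\tau\sim\mathrm{Beta}(k\theta,n\theta)$ independent of $q$. The nonzero spectrum of the compression is that of $(I+(\tau-1)qq^t)a$. Hence $\E\,\varphi(\tau,a)$ is a constant multiple of $\Ch_\kappa(a)$. So the polynomial
\[
\varphi(\tau,a)-\varphi(\tau,1^n)\Ch_\kappa(a)
\]
has mean zero for every $k\ge1$. Since $\E(1-\tau)^j=(n\theta)_j/((n+k)\theta)_j$ has exact order $k^{-j}$ as $k\to\infty$, the polynomial vanishes.
\end{proof}

\noindent\textit{Proof of Theorem 1.} First let $\beta$ be an integer. Evaluate $\Ch_\kappa$ at the roots of $\mathcal P_T$ and average over $(q,Y)$. The result is a polynomial in $T$, and it is $O(\beta+1)$-invariant by Lemma 2. It therefore has the form $\psi_a(\tr T,\det T)$ for a polynomial $\psi_a$.

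By Lemma 1, and Lemma 3 with $\eta=0$, the output of TwoSpike has the law of the roots of $\mathcal P_T$ for $T=(b_1-1,0,b_2-1)$. When $a=1^n$ we have $M=I_V/(z-1)$, and these roots are $(b_1,b_2,1,\dots,1)$. So it suffices to prove that
\[
\delta:=\psi_a-\Ch_\kappa(a)\,\psi_{1^n}=0.
\]

To do so, apply Lemma 3 with $Y'=G/\|G\|$. By \eqref{GS}, $\eta=\gamma/\|G\|$ is independent of $(q,Y)$, and $\xi\sim\mathrm{Beta}(\theta,(n-1)\theta)$. The row lengths of $U^tY'$ now form a $\beta$-unit vector independent of $q$. Two applications of Lemma 5 give
\[
\E\,\psi_a\big(t_1+t_2+\xi t_1t_2,\,(1-\xi)t_1t_2\big)=\Ch_\kappa(a)\,\Ch_\kappa(1+t_1,1^{n-1})\,\Ch_\kappa(1+t_2,1^{n-1}).
\]
Hence $\E\,\delta(t_1+t_2+\xi t_1t_2,(1-\xi)t_1t_2)$ is the zero polynomial in $t_1,t_2$. Suppose $\delta(u,v)=\sum\delta_{ij}u^iv^j$ is nonzero, and let $k$ be the least value of $i+2j$ with $\delta_{ij}\ne0$. The part of degree $k$ in that expectation is
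\[
\sum_{i+2j=k}\delta_{ij}\,\E(1-\xi)^j\,(t_1+t_2)^i(t_1t_2)^j\ne0,
\]
a contradiction. This proves the theorem for integer $\beta$.

Now fix $\kappa,a,b_1,b_2$ and let $\beta\ge1$ be real. The characteristic polynomial of the output is
\[
\det(z-d)-(b_2-1)\,r^t\diag(d)\operatorname{adj}(z-d)\,r.
\]
The adjugate is a polynomial in $z$, $\diag(d)$ and the symmetric functions of $d$. By \eqref{wick}, $\E[\Ch_\kappa(c)\mid q]$ is therefore a polynomial in traces of words in $I-qq^t$ and $W$, with coefficients rational in $\beta$. These traces are polynomials in $q$, because $B_1^{1/2}=I+(\sqrt{b_1}-1)qq^t$. They are even in each $q_j$, as conjugation by diagonal sign matrices shows. The vector $(q_j^2)$ is Dirichlet distributed, so its moments are rational in $\beta$. Thus both sides of \eqref{product} are rational functions of $\beta$. They agree at all positive integers, hence for all $\beta\ge1$. \qed

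\section{Three Variables}

Let $n=3$ and scale $b$ so that $b_3=1$. We work in the four-dimensional affine space of $3\times3$ matrices $P=(p_{jl})$ whose rows and columns sum to $1$, with measure $dP=dp_{11}\,dp_{21}\,dp_{12}\,dp_{22}$. Put
\[
x_j=p_{j1}p_{j2},\qquad Q(P)=4x_1x_2-(x_3-x_1-x_2)^2,\qquad\Omega=\{P:\ p_{11},p_{21},p_{31}>0,\ Q>0\}.
\]
The polynomial $Q$ is symmetric in $x_1,x_2,x_3$. It is nonpositive when some $x_j=0$, so it vanishes on the boundary of $\Omega$. Let $c(P)$ be the triple whose elementary symmetric functions are
\begin{equation}\label{cP}
e_1=a^tPb,\qquad e_2=\det a\det b\;(a^{-1})^tP\,b^{-1},\qquad e_3=\det a\det b,
\end{equation}
where $a,b,a^{-1},b^{-1}$ are read as column vectors.

\begin{lem}
The set $\Omega$ is bounded. On it, $Q\le1$ and $c(P)\in(0,\infty)^3$. For every $\theta>\frac12$,
\begin{equation}\label{Qint}
\int_\Omega\Ch_\kappa(c(P))\,Q^{\theta-3/2}\,dP=\frac{\pi\,\Gamma(\theta)^3}{(2\theta-1)\Gamma(3\theta)}\,\Ch_\kappa(a)\,\Ch_\kappa(b).
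\end{equation}
\end{lem}

\begin{proof}
Suppose all $p_{j1}>0$ and put $q_j=\sqrt{p_{j1}}$. There is a unique symmetric matrix $S$ with $Sq=0$ and $S_{jj}=p_{j2}$. It is given by $2q_1q_2S_{12}=x_3-x_1-x_2$ and the two similar equations. In an orthonormal basis of $q^\perp$, write it as
\[
\frac12\begin{pmatrix}1+\zeta_1&\zeta_2\\ \zeta_2&1-\zeta_1\end{pmatrix}.
\]
The determinant of this $2\times2$ matrix is $(S_{11}S_{22}-S_{12}^2)/q_3^2$. Therefore
\[
Q=p_{11}p_{21}p_{31}\,(1-|\zeta|^2),
\]
and $\Omega$ is parametrized by $q$ and the disc $|\zeta|<1$. As a quadratic form in $(p_{12},p_{22})$, the leading part of $-Q$ has determinant $4p_{11}p_{21}p_{31}$. Hence $dp_{12}\,dp_{22}=\frac12q_1q_2q_3\,d\zeta$, and
\[
Q^{\theta-3/2}\,dP=\tfrac12(p_{11}p_{21}p_{31})^{\theta-1}(1-|\zeta|^2)^{\theta-3/2}\,dp_{11}\,dp_{21}\,d\zeta.
\]
The total mass is the constant in \eqref{Qint}. After normalization, $q$ is a $\beta$-unit vector and $\zeta$ is an independent rotation-invariant vector with
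\begin{equation}\label{zeta}
\E|\zeta|^{2k}=k!\big/(\theta+\tfrac12)_k.
\end{equation}

For integer $\beta\ge2$, this is the law of $(q,S)$ with $S=YY^t$ as in Section 3, since $YY^t$ is a $2\times2$ Wishart matrix on $q^\perp$ with $\beta$ degrees of freedom, divided by its trace. Take $T=(b_1-1,0,b_2-1)$ in \eqref{expand} and use $\det(I_V-R_j)=1-\tr R_j=p_{j3}$. The bracket there equals $\sum_lb_lp_{jl}$ for $J=\{j\}$, equals $b_1b_2\sum_lp_{jl}/b_l$ for the complement of $\{j\}$, and equals $b_1b_2$ for $|J|=3$. So the roots of $\mathcal P_T$ are $c(P)$, and Theorem 1 gives \eqref{Qint} for these $\beta$. It also shows that $c(P)$ is real and positive for almost every $P\in\Omega$, hence for every $P\in\Omega$ by continuity and the formula for $e_3$.

Finally, $p_{j2}=\frac12(1-p_{j1})+\zeta\cdot v_j$ for vectors $v_j\in\R^2$ with $2v_i\cdot v_j=K_{ij}^2-\frac12K_{ii}K_{jj}$, where $K=I-qq^t$. These inner products are polynomials in the $p_{j1}$. By rotation invariance and \eqref{zeta}, every normalized moment of $P$ is rational in $\theta$. So \eqref{Qint} extends to all $\theta>\frac12$.
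\end{proof}

The measure $Q^{\theta-3/2}dP$ has infinite mass for $\theta\le\frac12$. However, $c(P)$ depends on only two of the four coordinates. Integrating out one suitable direction lets us pass this threshold.

Choose nonzero $u,v\in\R^3$ with $u$ orthogonal to $1^3$ and $a$, and $v$ orthogonal to $1^3$ and $b^{-1}$. By \eqref{cP}, $c$ is constant on every line $\ell=\{P+t\,uv^t:t\in\R\}$. Write $dP=dt\,d\ell$. The coefficient of $t^4$ in $Q(P+t\,uv^t)$ is
\[
v_1^2v_2^2\big[4u_1^2u_2^2-(u_3^2-u_1^2-u_2^2)^2\big]=0,
\]
because $u_3=-u_1-u_2$. So $Q$ has degree at most three on $\ell$.

The set $\ell\cap\Omega$ is a union of bounded components of $\{Q>0\}$, and a cubic has at most one such component. If $\ell$ meets $\Omega$, we can thus parametrize the intersection by $t=t_0+hx$ with $-1<x<1$, and write
\[
Q=H(1-x^2)(1+\epsilon x),\qquad 0<H\le1,\quad|\epsilon|\le1.
\]
Here $h>0$, $H$ and $\epsilon$ depend on $\ell$ but not on $\theta$. The lines with $|\epsilon|=1$ form a null set, since $Q^{-1/2}$ is integrable on $\Omega$ but not on such a line. For the other lines meeting $\Omega$, define
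\[
g_\theta(\ell)=hH^{\theta-3/2}\sum_{k\ge0}\frac{(\frac32-\theta)_{2k}}{4^kk!\,(\theta)_k}\,\epsilon^{2k},\qquad\text{and put}\qquad\mathcal Z(\theta)=\frac{\sqrt\pi\,\Gamma(\theta)^4}{2\,\Gamma(3\theta)\,\Gamma(\theta+\frac12)}.
\]

\begin{thm}
For $n=3$, the $\beta$-product exists for all $a,b$ and all $\beta>0$. For $0<\beta\le2$, it is $c(\ell)$, where $\ell$ has probability density $g_\theta/\mathcal Z(\theta)$.
\end{thm}

\begin{proof}
Theorem 1 covers $\beta\ge1$, so it suffices to prove the second statement. For $\theta>\frac12$, the binomial series for $(1+\epsilon x)^{\theta-3/2}$ gives
\[
\int_{\ell\cap\Omega}Q^{\theta-3/2}\,dt=\frac{\sqrt\pi\,\Gamma(\theta-\frac12)}{\Gamma(\theta)}\,g_\theta(\ell).
\]
So for $\theta>\frac12$, equation \eqref{Qint} reads
\begin{equation}\label{lines}
\int\Ch_\kappa(c(\ell))\,g_\theta(\ell)\,d\ell=\mathcal Z(\theta)\,\Ch_\kappa(a)\,\Ch_\kappa(b).
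\end{equation}

Put $\theta=1-s$. Each of $H^{-s}$, $(\frac12+s)_{2k}$ and $1/(1-s)_k$ is a power series in $s$ with nonnegative coefficients, convergent for $|s|<1$. Hence $g_{1-s}=\sum_jg^{(j)}s^j$ with all $g^{(j)}\ge0$. By Tonelli's theorem and the case $\kappa=\emptyset$ of \eqref{lines},
\[
\sum_js^j\int g^{(j)}\,d\ell=\mathcal Z(1-s)\qquad\text{for }0\le s<\tfrac12.
\]
The right side is holomorphic in the whole disc $|s|<1$. So the series, which is its Taylor series, converges there. Thus $g_\theta$ is nonnegative with mass $\mathcal Z(\theta)$ for all $0<\theta\le1$.

Moreover, the integral of any bounded function against $g_{1-s}$ is holomorphic for $|s|<1$. Since $c(\ell)$ is bounded, (J1) shows that both sides of \eqref{lines} are real analytic on $0<\theta\le1$. They agree for $\theta>\frac12$, hence throughout.
\end{proof}

\section{Separated Spectra}

Write $x_{ij}=x_i-x_j$. Consider the following Markov process $(x(t),y(t))$ in $\R^n\times\R^n$. It starts at $x=\log a$, with $y$ a uniformly random rearrangement of $\log b$. Between jumps it follows the flow
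\[
\dot x=y,\qquad\dot y=-y.
\]
For each $i<j$, the entries $y_i$ and $y_j$ are exchanged at rate
\begin{equation}\label{rate}
\rho_{ij}=\frac\theta2\,y_{ij}\Big(\coth\frac{y_{ij}}2-\coth\frac{x_{ij}}2\Big).
\end{equation}

\begin{thm}
Let $\beta>0$ and $\cond(b)\le\sep(a)$. Then $a\boxtimes b$ exists. If the inequality is strict and the $b_i$ are distinct, the process above is well defined and $\lim_{t\to\infty}e^{x(t)}\sim a\boxtimes b$.
\end{thm}

\begin{proof}
By Lemma 4, it suffices to prove the second statement. Let $\omega=\max y-\min y$. The jumps preserve $\omega$, and along the flow $\dot\omega=-\omega$ while $\frac d{dt}|x_{ij}|\ge-\omega$. So the initial inequalities $|x_{ij}|>\omega$ persist, and the $y_i$ stay distinct. Thus $|x_{ij}|>|y_{ij}|>0$ at all times, which gives
\[
0\le\rho_{ij}\le\theta\,y_{ij}\coth(y_{ij}/2).
\]
The rates are therefore nonnegative and bounded. Also $y(t)\to0$ exponentially fast, so $x(t)$ is bounded and converges.

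We now construct a martingale. Let $s_{ij}$ exchange $x_i$ and $x_j$. Heckman's operators \cite{Heckman}
\[
\mathcal D_i=\partial_{x_i}+\frac\theta2\sum_{j\ne i}\coth\frac{x_{ij}}2\,(1-s_{ij})
\]
act on polynomials in $z=e^x$. They are symmetric for the permutation-invariant inner product with weight $\prod_{i<j}|z_i-z_j|^{2\theta}$ on the unit torus. Let $\mathcal V$ be the real span of the nonsymmetric Jack polynomials indexed by the rearrangements of $\kappa$. By Opdam \cite{Opdam}, these polynomials have real coefficients and are orthogonal, the space $\mathcal V$ is stable under permutations and under the Cherednik operators, and its symmetric elements are the multiples of $C_\kappa$. Each $\mathcal D_i$ differs from a Cherednik operator by a real combination of permutations, so it also preserves $\mathcal V$.

For an orthonormal basis $(f_\alpha)$ of $\mathcal V$, put
\[
u(x,y)=\|\Ch_\kappa\|^2\sum_\alpha f_\alpha(e^x)f_\alpha(e^y).
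\]
Permutations act orthogonally on $\mathcal V$, so $u(s_{ij}x,y)=u(x,s_{ij}y)$. Averaging over permutations is the orthogonal projection onto $\R\Ch_\kappa$, so
\begin{equation}\label{avg}
\frac1{n!}\sum_{\sigma\in S_n}u(x,\sigma y)=\Ch_\kappa(e^x)\,\Ch_\kappa(e^y),\qquad\text{and in particular}\qquad u(x,0)=\Ch_\kappa(e^x).
\end{equation}
Since $\mathcal D_i$ is symmetric, it gives the same result whether it acts on $u$ in $x$ or in $y$. Multiply this identity by $y_i$ and sum over $i$. We obtain
\[
\sum_iy_i(\partial_{x_i}-\partial_{y_i})u+\sum_{i<j}\rho_{ij}\big(u(x,s_{ij}y)-u(x,y)\big)=0.
\]
The left side is the generator of the process applied to $u$. So $u(x(t),y(t))$ is a bounded martingale. By \eqref{avg}, its initial mean is $\Ch_\kappa(a)\Ch_\kappa(b)$ and its limit is $\Ch_\kappa(e^{x(\infty)})$.
\end{proof}

\section{Hypergeometric Functions}

\begin{definition}
For $x,y\in\mathbb C^p$, and for $x,z\in\mathbb C^n$ and $y\in\mathbb C^m$ with $m\ge n$, respectively, put
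\[
\F(x,y)=\sum_{l(\kappa)\le p}\frac{C_\kappa(x)\Ch_\kappa(y)}{|\kappa|!},\qquad\F(x,y,z)=\sum_{l(\kappa)\le n}\frac{C_\kappa(x)\Ch_\kappa(y)\Ch_\kappa(z)}{|\kappa|!}.
\]
\end{definition}

By (J1), these series are dominated termwise by the expansions of $\exp(\sum|x_i|\max|y_j|)$ and $\exp(\sum|x_i|\max|y_j|\max|z_k|)$. This justifies the exchanges of sums and integrals below. Note that $\F(x,y,1^n)=\F((x,0^{m-n}),y)$.

For real $x$, the function $\F(x,\cdot)$ is the Laplace transform of a probability measure on the convex hull of the rearrangements of $x$ \cite{Ros99}. It is therefore positive on real arguments, and for $\lambda\ge0$,
\begin{equation}\label{bound}
|\F(-\lambda,y)|\le\exp\big(-\tr\lambda\cdot\min_j\operatorname{Re}y_j\big).
\end{equation}

All integrals in $\lambda$ are over $\lambda_1>\dots>\lambda_n>0$. Put
\[
w(\lambda)=\prod_i\lambda_i^{(m-n+1)\theta-1}\prod_{i<j}(\lambda_i-\lambda_j)^\beta,\qquad\mathcal K_{m,n}=\int w(\lambda)\,e^{-\tr\lambda/2}\,d\lambda.
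\]
Theorem 3 of \cite{DEKV} states that the eigenvalues of $W^{(\beta)}(c,m,n)$ have density
\[
f_c(\lambda)=\mathcal K_{m,n}^{-1}\det(c)^{-m\theta}\,w(\lambda)\,\F(-\tfrac12\lambda,c^{-1}).
\]
Macdonald's Laplace transform formula (see \cite{BR} for a proof) gives its moments:
\begin{equation}\label{moments}
\int C_\kappa(\lambda)f_c(\lambda)\,d\lambda=2^{|\kappa|}(m\theta)_\kappa\,C_\kappa(c).
\end{equation}

We also need the case in which only the long side is correlated. Write $f_{A,D}$ for the function \eqref{density}. The identity in the next proof is the Cauchy identity for Bessel functions, which also appears in \cite{Sun}.

\begin{lem}
For all $A\in(0,\infty)^m$, $\beta>0$ and $l(\kappa)\le n$,
\[
\int C_\kappa(\lambda)f_{A,I}(\lambda)\,d\lambda=2^{|\kappa|}(n\theta)_\kappa\,C_\kappa(A).
\]
\end{lem}

\begin{proof}
For $x\in\mathbb C^n$ and $y\in\mathbb C^m$, we claim that
\[
\mathcal K_{m,n}^{-1}\int w(\lambda)\,\F(-\tfrac12\lambda,x)\,\F\big((-\tfrac12\lambda,0^{m-n}),y\big)\,d\lambda=\prod_{i,j}(x_j+y_i)^{-\theta}
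\]
on the convex domain $\min\operatorname{Re}x_j+\min\operatorname{Re}y_i>0$. Both sides are holomorphic there by \eqref{bound}, so we may assume that $x$ is positive and $y$ is small. Expand the second $\F$ and apply \eqref{moments} with $c=x^{-1}$. Since $C_\kappa(1^m)=\gamma_\kappa(m\theta)_\kappa$, the left side becomes
\[
\det(x)^{-m\theta}\sum_\kappa\frac{C_\kappa(-x^{-1})C_\kappa(y)}{|\kappa|!\,\gamma_\kappa},
\]
and (J3) proves the claim. Now take $y=A^{-1}$ and $x$ small. The claim reads
\[
\int\F(-\tfrac12\lambda,x)f_{A,I}(\lambda)\,d\lambda=\prod_{i,j}(1+A_ix_j)^{-\theta}.
\]
Expand the right side by (J3) and compare the coefficients of $C_\kappa(x)$.
\end{proof}

\section{The Two-Sided $\beta$-Wishart Ensemble and its Spectral Distribution}

Let $\pi(A)\in\R^n$ denote the result of Step 1 of the model. By (J4),
\begin{equation}\label{pi}
\E\,\Ch_\kappa(\pi(A))=\Ch_\kappa(A)\qquad\text{for }l(\kappa)\le n.
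\end{equation}
By interlacing, the entries of $\pi(A)$ lie between $\min A$ and $\max A$, and $\pi(A)$ has no more spikes than $A$. The same is true of $\pi(A^{-1})^{-1}$. Under any of the conditions (a), (b), (c), Theorems 1--3 and Lemma 5 therefore show that each of these two vectors has a $\beta$-product with $D$. Its law depends measurably on the vector, by Lemma 4. In particular, the model is well defined.

\begin{thm}
Let $m\ge n$ be positive integers, $A\in(0,\infty)^m$ and $D\in(0,\infty)^n$. Assume one of the conditions (a), (b), (c) of the introduction. Then \eqref{density} is a probability density, and it is the eigenvalue density of $W^{(\beta)}(A,D)$. Its Jack moments are
\begin{equation}\label{two}
\E\,C_\kappa(\lambda)=2^{|\kappa|}\gamma_\kappa^{-1}\,C_\kappa(A)\,C_\kappa(D),\qquad l(\kappa)\le n.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{moments}, \eqref{product} and \eqref{pi}, the output of the model satisfies
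\[
\E\,C_\kappa(\lambda)=2^{|\kappa|}(m\theta)_\kappa\,C_\kappa(1^n)\,\Ch_\kappa(A)\,\Ch_\kappa(D),
\]
which is \eqref{two} by (J1).

We next show that $f_{A,D}$ is nonnegative and has the same moments. Draw $a'=\pi(A^{-1})$, and then $c'\sim a'^{-1}\boxtimes D$. By Lemma 4 and \eqref{pi},
\begin{equation}\label{cprime}
\det c'=\det D/\det a',\qquad\E\,\Ch_\kappa(c'^{-1})=\Ch_\kappa(A^{-1})\,\Ch_\kappa(D^{-1}).
\end{equation}
The second identity gives $\F(-\frac12\lambda,A^{-1},D^{-1})=\E\,\F(-\frac12\lambda,c'^{-1})$. With the first, this yields
\begin{equation}\label{mixture}
f_{A,D}=\E[\,\mu\,f_{c'}\,],\qquad\mu=\det(A)^{-n\theta}\det(a')^{-m\theta}.
\end{equation}
In particular $f_{A,D}\ge0$. The weight $\mu$ depends only on $a'$, so \eqref{moments} and \eqref{product} give
\[
\int C_\kappa\,f_{A,D}\,d\lambda=\Ch_\kappa(D)\;\E\big[\mu\,2^{|\kappa|}(m\theta)_\kappa\,C_\kappa(a'^{-1})\big].
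\]
The expectation on the right does not involve $D$. Setting $D=I$, which satisfies (b), Lemma 7 evaluates it as $2^{|\kappa|}(n\theta)_\kappa C_\kappa(A)$. So $f_{A,D}$ has the moments \eqref{two}, and in particular has mass one.

Both laws are mixtures of densities $f_c$ with $c$ in a compact subset of $(0,\infty)^n$. By \eqref{bound}, they have finite exponential moments. Their symmetrizations have the same moments by (J1), so the two laws coincide.
\end{proof}

\begin{cor}
Put $\Gamma_n(x)=\prod_{i=0}^{n-1}\Gamma(x-i\theta)$ and $\nu=1+(n-1)\theta$. Under the hypotheses of Theorem 4,
\[
P(\lambda_{\max}<x)=\frac{\Gamma_n(\nu)}{\Gamma_n(\nu+m\theta)}\cdot\frac{(x/2)^{mn\theta}}{\det(A)^{n\theta}\det(D)^{m\theta}}\sum_{l(\kappa)\le n}\frac{(m\theta)_\kappa}{(\nu+m\theta)_\kappa}\cdot\frac{C_\kappa(-\frac x2D^{-1})\,\Ch_\kappa(A^{-1})}{|\kappa|!}.
\]
\end{cor}

\begin{proof}
The case $A=I$ is Corollary 4 of \cite{DEKV}. Apply it to each $f_{c'}$ in \eqref{mixture}, and average using \eqref{cprime}.
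\end{proof}

\section{Matrix Addition and the Remaining Cases}

The function $\F(x,\cdot)$ is the Bessel function of the root system $A_{n-1}$ with multiplicity $\theta$. Its product formula defines the $\beta$-addition of spectra \cite{GM}.

\begin{cor}
Let $x,y\in\R^n$. Assume that $n\le3$, or that $y$ has two spikes and $\beta\ge1$, or that $\max y-\min y\le\min_{i\ne j}|x_i-x_j|$. Then there is a bounded random vector $s\in\R^n$ such that
\[
\F(x,z)\,\F(y,z)=\E\,\F(s,z)\qquad\text{for all }z\in\mathbb C^n.
\]
\end{cor}

\begin{proof}
For $\epsilon>0$, let $e^{\epsilon s_\epsilon}\sim e^{\epsilon x}\boxtimes e^{\epsilon y}$. By Lemma 4, the $s_\epsilon$ are uniformly bounded. Let $s$ be a limit in law along a sequence $\epsilon\to0$. For $z_1\ge\dots\ge z_n\ge0$, we have $\Ch_{\lfloor z/\epsilon\rfloor}(e^{\epsilon v})\to\F(v,z)$ by \cite[Section 4]{OO}. The convergence is locally uniform in $v\in\R^n$, since the nonnegativity of the coefficients makes these functions locally equicontinuous. Passing to the limit in \eqref{product} proves the formula for such $z$. Both sides are entire in $z$.
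\end{proof}

One would like Theorem 4 with none of the conditions (a), (b), (c). Its proof shows that this would follow from the existence of all $\beta$-products, which we have not been able to prove or disprove. The first undecided cases have $n=4$: general spectra, and two spikes with $\beta<1$.

Neither construction in arbitrary dimension extends as it stands. The rate \eqref{rate} is negative when $0<x_{ij}<y_{ij}$. As for the two-spike model, take $n=3$ and $w$ with no zero entry, and suppose that a random unit vector $r$ satisfied \eqref{wick} for some $\beta<1$. Define $\zeta$ as in Lemma 6 from $p_{j1}=w_j^2$ and $p_{j2}=r_j^2$. Its moments would be given by \eqref{zeta}, since both sides are rational in $\theta$. They grow subexponentially, which forces $|\zeta|\le1$, and yet $\E|\zeta|^2=1/(\theta+\frac12)>1$. So the orthogonal ghost vector does not exist below $\beta=1$. Theorem 2 shows that the product itself can exist even so.

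\end{document}
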